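\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\E{\mathcal{E}}
\def\G{\mathcal{G}}
\def\one{\mathbf{1}}
\def\dd{\,\mathrm{d}}

\begin{document}

\title{\Large\bf The exact global growth rate and a criterion for weak extinction of superdiffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be the superdiffusion on $\R^d$ associated with $Lu+\beta u-ku^2$, with $\beta$ in the Kato class and $k\ge0$ locally bounded. Engl\"ander, Ren and Song proved that the exponent $\rho=\limsup t^{-1}\log\|X_t\|$ of the total mass is at most the $L^\infty$-growth bound $\lambda_\infty$ of $L+\beta$, and that this bound is attained under restrictive conditions. We determine the law of $\rho$, with no further assumption, by two dual variational problems for a single diffusion path.

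When $k$ is bounded and the $L^2$-growth bound $\lambda_2$ is positive, we deduce that the essential supremum $\lambda_*$ of $\rho$ satisfies
$$
\frac{\lambda_2\lambda_\infty}{\lambda_2+\lambda_\infty-\bar\lambda}\le\lambda_*\le\bar\lambda ,
$$
where $\bar\lambda$ is the growth rate of the expected mass. The lower bound is best possible. In particular, $\lambda_*=\lambda_\infty$ if and only if $\bar\lambda=\lambda_\infty$.

We also answer two questions of Engl\"ander, Ren and Song. We give a necessary and sufficient condition for $L^1$-convergence of the additive martingale, and we find the non-radial form of their criterion for weak extinction.
\end{abstract}

\tableofcontents

\medskip
\noindent{\bf AMS Subject Classifications}: Primary 60J68; Secondary 60J80, 60J45

\medskip
\noindent{\bf Keywords and Phrases}: superdiffusion, total mass, growth bound, weak extinction, effective resistance, Kesten--Stigum theorem, gauge function.

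\section{Introduction}

\subsection{Model}

We work in the setting of \cite{ERS}. Let $L=\frac12\nabla\cdot a\nabla+b\cdot\nabla$ on $\R^d$. The matrix $a$ is symmetric, bounded, uniformly elliptic and of class $C^{1,\eta}$. The drift has the form $b=a\nabla Q$ and grows at most linearly. The $L$-diffusion $(\xi,\Pi_x)$ is conservative, strong Feller and symmetric with respect to $e^{2Q}\dd x$. We realize it on $C([0,\infty),\R^d)$.

Write $M(\R^d)$ for the finite measures on $\R^d$, $M_c(\R^d)$ for those with compact support, and $\|\mu\|=\langle1,\mu\rangle$. Put $\Pi_\mu=\int\Pi_x\,\mu(\mathrm{d}x)$, and let $(\G_t)$ be the usual augmentation of the filtration of $\xi$ under $\Pi_\mu$. A measure and its integral are denoted by the same symbol.

Throughout, $k\ge0$ is a locally bounded Borel function and $\beta$ is in the Kato class, that is, $\sup_x\Pi_x\int_0^t|\beta(\xi_s)|\dd s\to0$ as $t\downarrow0$. Set
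$$
e_q(t)=\exp\int_0^tq(\xi_s)\dd s,\qquad P_tf(x)=\Pi_x[e_\beta(t)f(\xi_t)].
$$
The $(L,\beta,k)$-superdiffusion $(X,\P_\mu)$ is the $M(\R^d)$-valued Markov process such that $\P_\mu e^{-\langle f,X_t\rangle}=e^{-\langle V_tf,\mu\rangle}$ for bounded Borel $f\ge0$, where $V_tf$ is the minimal nonnegative solution of
\begin{equation}\label{loglap}
V_tf+\int_0^tP_s\big(k(V_{t-s}f)^2\big)\dd s=P_tf .
\end{equation}
Its mean is $\P_\mu\langle f,X_t\rangle=\langle P_tf,\mu\rangle$. See \cite[Theorem 1.3 and Section 3]{ERS}. As in \cite{ERS}, we assume that $X$ has c\`adl\`ag paths. Such a version exists whenever $\beta$ is bounded above.

Three growth rates are attached to the linear semigroup:
$$
\lambda_2=\lim_{t\to\infty}\frac{\log\|P_t\|_{2,2}}t,\qquad
\bar\lambda=\limsup_{t\to\infty}\frac{\log\langle P_t1,\mu\rangle}t,\qquad
\lambda_\infty=\lim_{t\to\infty}\frac{\log\|P_t1\|_\infty}t .
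$$
Here $\|\cdot\|_{2,2}$ is the operator norm on $L^2(e^{2Q}\dd x)$, and $\mu\in M_c(\R^d)$ is nonzero. The value of $\bar\lambda$ does not depend on $\mu$, and $\lambda_2\le\bar\lambda\le\lambda_\infty$ (see the Appendix).

\subsection{Motivation}

Our object is the {\it growth exponent}
$$
\rho:=\limsup_{t\to\infty}\frac1t\log\|X_t\|,\qquad \log0:=-\infty .
$$
A rate read off from $(P_t)$ can overestimate $\rho$. The expected mass may come from routes that pass through a bottleneck, where the mass is so small compared with $k$ that it dies. We show that this effect is measured exactly by an electrical resistance on the space of paths of $\xi$. The same tool decides whether the scaled mass $e^{-\lambda t}\|X_t\|$ tends to zero in the borderline situations studied in \cite{ERS}. Recall that $X$ exhibits {\it weak extinction} under $\P_\mu$ if $\|X_t\|\to0$ almost surely.

\subsection{Known results}

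Local behavior is governed by $\lambda_2$. For H\"older continuous coefficients, there is local extinction if $\lambda_2\le0$, and local growth at rate $\lambda_2$ otherwise; see Pinsky \cite{Pi} and Engl\"ander and Kyprianou \cite{EK}. For the total mass, Engl\"ander, Ren and Song \cite[Theorems 1.7, 1.8, 1.10 and 1.12]{ERS} proved the following.

\begin{description}
\item{(A)} Almost surely $\rho\le\lambda_\infty$. Suppose that $k$ is bounded, $\lambda_\infty>0$, and for every $x$
\begin{equation}\label{ratio}
\liminf_{t\to\infty}P_t1(x)/\|P_t1\|_\infty>0 .
\end{equation}
Then for $\lambda<\lambda_\infty$, $\limsup e^{-\lambda t}\|X_t\|=\infty$ with positive probability.

\item{(B)} Let $\lambda=\lambda_\infty$. If $\Pi_xe_{\beta-\lambda}(\infty)\equiv0$ and
\begin{equation}\label{supgauge}
\sup_x\Pi_x\Big[\sup_{t\ge0}e_{\beta-\lambda}(t)\Big]<\infty,
\end{equation}
then $\liminf e^{-\lambda t}\|X_t\|=0$ almost surely.

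\item{(C)} Let $h>0$ be a bounded solution of $(L+\beta-\lambda_\infty)h=0$, and let $\mu\in M_c(\R^d)$. If $\Pi_x\int_0^\infty e_{\beta-2\lambda_\infty}(t)k(\xi_t)\dd t<\infty$ for some $x$, then the martingale $e^{-\lambda_\infty t}\langle h,X_t\rangle$ converges in $L^2(\P_\mu)$.

\item{(D)} Suppose that $\xi$ is transient, $\beta$ is in the Green-tight Kato class ${\bf K}_\infty(\xi)$, $\Pi_xe_\beta(\infty)\not\equiv\infty$, and $L,\beta,k$ are radial. If
\begin{equation}\label{meandiv}
\Pi_x\int_0^\infty e_\beta(t)k(\xi_t)\dd t=\infty\quad\mbox{for all }x,
\end{equation}
then $X$ exhibits weak extinction.
\end{description}
These authors point out that \eqref{ratio} is restrictive. They leave open a necessary and sufficient condition for $L^1$-convergence in (C), and a non-radial version of (D). Potentials $\beta$ producing super-exponential growth were treated later by Chen and Engl\"ander \cite{CE}.

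The strongest general bounds that we know of are those of Maillard and Tough \cite{MT}, for branching particle systems with bounded branching. They use the generalized eigenvalue $\lambda'$ of Berestycki and Rossi \cite{BR}. Up to sign conventions, it is the supremum of the $\lambda$ for which $P_tu\ge e^{\lambda t}u$ has a bounded nontrivial solution $u\ge0$. The population dies out if $\lambda'<0$. If $\lambda'>0$, it grows at rate at least $\lambda$ with positive probability, for each $\lambda<\lambda'$. Its rate is at most $\bar\lambda$ almost surely. They also show that $\lambda'<\bar\lambda$ is possible, in which case these bounds do not determine the rate. For the case $\lambda'=0$ without drift, see Rossi and Tough \cite{RT}.

Criteria of $L\log L$ type for superprocesses are proved in \cite{LRS,RSY} under spectral assumptions on the mean semigroup. Biggins and Kyprianou \cite{BK} give conditions along the spine for general multitype particle systems. The analytic counterpart of (D) is the existence of bounded solutions of $Lu=\varphi(\cdot,u)$. It has been characterized by integrability off a thin set; see Ghardallou \cite{Gh}, Bogdan and Hansen \cite{BH}, and, in the linear case, Grigor'yan and Hansen \cite{GH}.

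\subsection{Our main results}

Define the {\it resistance density} along the path, and the {\it energy} of a progressive process $\phi$, by
$$
r_t:=\frac{k(\xi_t)}{e_\beta(t)},\qquad \E(\phi):=\Pi_\mu\int_0^\infty r_t\phi_t^2\dd t .
$$
We use the conventions $\inf\emptyset=\infty$, $\sup\emptyset=-\infty$ and $1/0=\infty$.

\begin{definition}[Dampings]
A {\it damping} is a progressive process $\phi\ge0$ such that $y_t:=1-\int_0^tr_s\phi_s\dd s\ge0$ for all $t$, almost surely. Put
$$
C_\mu(\lambda):=\inf\Big\{\E(\phi):\ \phi\mbox{ is a damping},\ \limsup_{n\to\infty}\frac1n\log\Pi_\mu[e_\beta(n)y_n^2]<\lambda\Big\}.
$$
\end{definition}

\begin{definition}[Flows]
A {\it unit flow} is a sequence $(\theta_j)_{j\ge1}$ of nonnegative random variables, all but finitely many identically zero, such that $\theta_j$ is $\G_j$-measurable and $\Pi_\mu\sum_j\theta_j=1$. Its {\it current} is the right-continuous process $N_t=\Pi_\mu[\sum_{j>t}\theta_j\mid\G_t]$. Put
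$$
R_\mu(\lambda):=\sup_{T}\,\inf\big\{\E(N):\ \theta\mbox{ is a unit flow},\ \theta_j\le e_{\beta-\lambda}(j)\one_{\{j\ge T\}}\mbox{ for all }j\big\}.
$$
\end{definition}

Thus $C_\mu(\lambda)$ is the least cost of extra killing that brings the mean growth rate below $\lambda$. Neither definition involves $X$ or a nonlinear equation. Let
$$
\lambda_*(\mu):=\sup\{\lambda\in\R:\ R_\mu(\lambda)<\infty\}.
$$
Our first result gives the threshold between over- and under-scaling with none of the hypotheses in (A).

\begin{theorem}[Law of the growth exponent]\label{th1}
Let $\mu\in M(\R^d)$ be nonzero.
\begin{description}
\item{(1)} For every $\lambda\in\R$,
$$
\P_\mu(\rho<\lambda)=e^{-C_\mu(\lambda)},\qquad
\P_\mu\Big(\sum_{n\ge1}e^{-\lambda n}\|X_n\|<\infty\Big)=e^{-1/R_\mu(\lambda)} .
$$
\item{(2)} We have $\lambda_*(\mu)=\inf\{\lambda:C_\mu(\lambda)=0\}$, and
\begin{align*}
\P_\mu\Big(\lim_{t\to\infty}e^{-\lambda t}\|X_t\|=0\Big)&=1\quad\mbox{if }\lambda>\lambda_*(\mu),\\
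\P_\mu\Big(\limsup_{t\to\infty}e^{-\lambda t}\|X_t\|=\infty\Big)&>0\quad\mbox{if }\lambda<\lambda_*(\mu).
\end{align*}
\item{(3)} If $\inf k>0$, then $\P_\mu(\|X_t\|\to0)=e^{-1/R_\mu(0)}$.
\end{description}
\end{theorem}

Dampings give upper bounds on $\lambda_*$, flows give lower bounds, and both methods are sharp. The damping $\phi=0$ gives $\lambda_*(\mu)\le\lambda_\infty$, and $\lambda_*(\mu)\le\bar\lambda$ for $\mu\in M_c(\R^d)$. Part (3) applies also in the critical case $\lambda'=0$.

A suitable flow gives the following explicit bound. Write
$$
\Phi(l,m,u):=\frac{lu}{l+u-m}.
$$

\begin{theorem}[Global growth in the presence of local growth]\label{th2}
Assume that $k$ is bounded and $\lambda_2>0$. For every nonzero $\mu\in M_c(\R^d)$,
\begin{equation}\label{interp}
\Phi(\lambda_2,\bar\lambda,\lambda_\infty)\le\lambda_*(\mu)\le\bar\lambda .
\end{equation}
In particular,
$$
\lambda_*(\mu)=\lambda_\infty\iff\bar\lambda=\lambda_\infty,\qquad\qquad
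\lambda_*(\mu)>\lambda_2\iff\bar\lambda>\lambda_2 .
$$
Moreover, $\P_\mu$-almost surely, either $\rho\ge\Phi(\lambda_2,\bar\lambda,\lambda_\infty)$ or $X_t(B)\to0$ for all bounded Borel sets $B$.
\end{theorem}

So when $\lambda_2>0$, the conclusion of (A) holds exactly when the ratio in \eqref{ratio} is $e^{-o(t)}$ along some sequence of times. Example \ref{ex:dead} shows that the assumption $\lambda_2>0$ cannot be dropped. Example \ref{ex:sharp} shows that no larger continuous function can replace $\Phi$, and that $\lambda'<\lambda_*<\bar\lambda$ can occur with $k\equiv1$.

Next, under the hypotheses of (A), and for either sign of $\lambda_2$, one can take $\lambda=\lambda_\infty$ and replace the upper limit by a lower limit. Put $G_\lambda=\int_0^\infty e^{-\lambda t}P_t1\dd t$.

\begin{theorem}[Scaling at $\lambda_\infty$]\label{th3}
Assume that \eqref{ratio} holds at one point $x_0$ or, more generally, that
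\begin{equation}\label{abel}
\limsup_{\lambda\downarrow\lambda_\infty}G_\lambda(x_0)/\|G_\lambda\|_\infty>0 .
\end{equation}
Then there is a bounded $h>0$ with $P_th=e^{\lambda_\infty t}h$ for all $t$. If moreover $k$ is bounded and $\lambda_\infty>0$, then for every nonzero $\mu\in M(\R^d)$,
$$
\P_\mu\Big(\liminf_{t\to\infty}e^{-\lambda_\infty t}\|X_t\|>0\ \mbox{ and }\ \lim_{t\to\infty}\frac1t\log\|X_t\|=\lambda_\infty\Big)>0 .
$$
\end{theorem}

We turn to the two open questions. Let $\lambda\in\R$, and let $h>0$ be a locally bounded Borel function with $P_th=e^{\lambda t}h$ for all $t$. This covers the functions in (C); see the proof of \cite[Lemma 4.1]{ERS}. For $\langle h,\mu\rangle<\infty$, let $\Pi^h_\mu$ be the measure on paths with density $e_{\beta-\lambda}(t)h(\xi_t)$ with respect to $\Pi_\mu$ on $\sigma(\xi_s:s\le t)$. Its total mass is $\langle h,\mu\rangle$. Let $W$ be the almost sure limit, along rational times, of the nonnegative martingale $W_t=e^{-\lambda t}\langle h,X_t\rangle$.

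\begin{theorem}[Kesten--Stigum criterion]\label{th4}
Let $I=\int_0^\infty e^{-\lambda t}k(\xi_t)h(\xi_t)\dd t$. Then
$$
\P_\mu W=\Pi^h_\mu(I<\infty).
$$
Hence $W_t$ converges in $L^1(\P_\mu)$ if and only if $\Pi_\mu^h(I=\infty)=0$, and $W=0$ almost surely if and only if $\Pi_\mu^h(I<\infty)=0$.
\end{theorem}

\begin{theorem}[Weak extinction versus exact scaling]\label{th5}
Let $\lambda\in\R$. Assume that there is a bounded Borel function $\psi\ge1$ with $P_t\psi\le e^{\lambda t}\psi$ for all $t$. This holds, for example, under \eqref{supgauge}. Put
$$
\Gamma_t(x):=\Pi_x\exp\int_0^t\big(\beta(\xi_s)-\lambda-e^{-\lambda s}k(\xi_s)\big)\dd s .
$$
Then exactly one of the following holds.
\begin{description}
\item{(a)} $\Gamma_t(x)\to0$ for every $x$, and $e^{-\lambda t}\|X_t\|\to0$ $\P_\mu$-a.s. for every $\mu\in M(\R^d)$.
\item{(b)} $\liminf_t\Gamma_t(x)>0$ for every $x$, and for every nonzero $\mu\in M(\R^d)$ there is a finite random variable $W$, with $\P_\mu(W>0)>0$, such that almost surely
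\begin{equation}\label{twosided}
W/\|\psi\|_\infty\le\liminf_{t\to\infty}e^{-\lambda t}\|X_t\|\le\limsup_{t\to\infty}e^{-\lambda t}\|X_t\|\le W .
\end{equation}
\end{description}
In particular, if the assumption holds with $\lambda=0$, then weak extinction is equivalent to $\Pi_xe_{\beta-k}(t)\to0$.
\end{theorem}

Under the hypotheses of (B), dominated convergence puts us in case (a). So the lower limit in (B) is always a limit. The non-radial form of (D) is the following.

\begin{corollary}[Weak extinction without radial symmetry]\label{cor}
Assume that $\xi$ is transient, $\beta\in{\bf K}_\infty(\xi)$ and $\Pi_xe_\beta(\infty)\not\equiv\infty$. Let $\mu\in M(\R^d)$ be nonzero. Then $X$ exhibits weak extinction under $\P_\mu$ if and only if, for one (equivalently, every) $x$,
$$
\int_0^\infty k(\xi_t)\dd t=\infty\qquad\Pi_x\mbox{-a.s.}
$$
\end{corollary}

The criterion does not involve $\beta$. It is the pathwise analogue of the thinness conditions in \cite{BH,Gh,GH}. Condition \eqref{meandiv} is not sufficient in general; see Example \ref{ex:balls}.

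\begin{remark}[Origin of the method]
The comparison of survival probabilities with effective conductances is due to Lyons \cite{Ly}, for percolation on trees; see also Marchal \cite{Ma}. Le Gall \cite{LG} expressed hitting probabilities of the Brownian snake through energies of measures on stopped paths. Lemma \ref{principle} below is an identity of this kind for Laplace functionals. Restricting to paths along which the population stays large, as in Example \ref{ex:const}, is a familiar device for branching Brownian motion; see \cite{BBHHR}. The measure $\Pi^h_\mu$ is the spine measure of \cite{EK}.
\end{remark}

\subsection{Outline}

Section 2 contains the examples. Theorems \ref{th1} and \ref{th2} are proved in Section 3, and the remaining results in Section 4. Those proofs do not use the examples. The Appendix collects the facts about $(P_t)$ that we need. The letters $c$ and $C$ denote positive constants that may change from line to line.

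\section{Examples}

In this section $\mu=\delta_0$ and $\lambda_*=\lambda_*(\delta_0)$.

\subsection{The rate depends on the branching intensity}

\begin{example}\label{ex:const}
Let $L=\frac12\Delta+b\cdot\nabla$ with $b$ constant, and let $\beta\equiv\beta_0$, so that $\lambda'=\bar\lambda=\lambda_\infty=\beta_0$. Let $k=e^\kappa$, where $\kappa$ is Lipschitz and $\kappa(tx)=t\kappa(x)$ for $t>0$. With $H(z)=\beta_0-|z-b|^2/2$, we claim that
\begin{equation}\label{explicit}
\sup\{H(z):H(z)>\kappa(z)\}\le\lambda_*\le\sup\{H(z):H(z)\ge\kappa(z)\}.
\end{equation}

{\it Lower bound.} Fix $z$ with $H(z)>\kappa(z)$, and a small $\epsilon>0$. The Girsanov martingale that changes the drift to $z$ is
$$
M_t=e_\beta(t)\exp\big((z-b)\cdot(\xi_t-zt)-H(z)t\big).
$$
Let $\Omega_t=\{|\xi_s-zs|\le K+\epsilon s\mbox{ for }s\le t\}$, with $K$ so large that $\Pi_0[M_t;\Omega_t]\ge1/2$ for all $t$. Take the flow whose only nonzero term is $\theta_n=M_n\one_{\Omega_n}/\Pi_0[M_n;\Omega_n]$. Then $N_t\le2M_t\one_{\Omega_t}$, so
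$$
r_tN_t\le Ce^{(\kappa(z)-H(z)+O(\epsilon))t},\qquad \theta_n\le Ce_\beta(n)e^{(-H(z)+O(\epsilon))n}.
$$
Since $\Pi_0N_t\le1$, the energies are bounded in $n$. Hence $\lambda_*\ge H(z)-O(\epsilon)$.

{\it Upper bound.} Let $\lambda$ exceed the right side of \eqref{explicit}. We may assume $\lambda<\beta_0$. On the compact ball $E=\{H\ge\lambda\}$ we have $H<\kappa$. So $H\le\kappa-\delta$ on the $\delta$-neighborhood $E_\delta$ of $E$, for some $\delta>0$. Use the damping $\phi=-\dot y/r$, where
$$
y_t=\exp\Big(-\int_0^ts^2\one_{\{s\ge T,\ \xi_s/s\in E_\delta\}}\dd s\Big).
$$
Its energy is at most $\int_T^\infty s^4(s/2\pi)^{d/2}\int_{E_\delta}e^{s(H(z)-\kappa(z))}\dd z\dd s$, which tends to $0$ as $T\to\infty$. For large $n$, we have $y_n\le e^{-(n-1)^2}$ whenever $\xi_n/n\in E$ and $\xi$ oscillates by less than $\delta n/2$ on $[n-1,n]$. Therefore
$$
\Pi_0[e_\beta(n)y_n^2]\le e^{\beta_0n}\big(\Pi_0(\xi_n/n\notin E)+Ce^{-cn^2}\big)\le e^{\lambda n+o(n)} .
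$$
Theorem \ref{th1} gives $\lambda_*\le\lambda$, which proves \eqref{explicit}.

In \cite[Example 2.3]{ERS}, $d=1$, $b=0$, $\beta_0=-B<0$ and $\kappa(x)=-\sqrt{2(B+\epsilon)}\,x$. The two sides of \eqref{explicit} agree, and
$$
\lambda_*=-B-\big(\sqrt{B+\epsilon}-\sqrt\epsilon\big)^2 .
$$
That process survives with positive probability, but its mass decays strictly faster than $\lambda_2=\lambda_\infty=-B$ would suggest.
\end{example}

\subsection{Sharpness of Theorem \ref{th2}}

In the next two examples $d=1$, $k\equiv1$ and $\beta$ is bounded. For a stopping time $\tau$, the damping $\phi_t=e_\beta(t)\one_{\{\tau<t\le\tau+1\}}$ has $y_n\le\one_{\{\tau>n-1\}}$ and energy at most $C\,\Pi_0[e_\beta(\tau);\tau<\infty]$. So $\lambda_*\le\lambda$ if for every $\epsilon>0$ there is a stopping time $\tau$ with
\begin{equation}\label{cut}
\Pi_0[e_\beta(\tau);\tau<\infty]<\epsilon,\qquad\limsup_{t\to\infty}\frac1t\log\Pi_0[e_\beta(t);\tau>t]\le\lambda .
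\end{equation}

\begin{example}[$\bar\lambda=\lambda_\infty=1$, but $\lambda_*=-\infty$]\label{ex:dead}
Let $\xi$ be Brownian motion with drift $3$, and let $\beta$ take the values $\pm1$. The time that $\xi$ spends below a given level has tail $O(e^{-9t/2})$. Hence $P_t1(0)$ is of order $e^{t}$ if $\beta=1$ near $+\infty$, and of order $e^{-t}$ if $\beta=-1$ near $+\infty$. For fixed $t$, changing $\beta$ far to the right changes $P_t1(0)$ arbitrarily little. So by letting $\beta$ alternate on successive intervals, each chosen long enough, we obtain $\bar\lambda=1$ and $\liminf_tP_t1(0)=0$. Deterministic times $\tau$ then satisfy \eqref{cut} for every $\lambda$. Examples of extinction despite growth in mean are also given in \cite{MT}.
\end{example}

\begin{example}[The lower bound in \eqref{interp} is best possible]\label{ex:sharp}
Fix $p,\alpha>0$ and $q>p+\alpha$. For each small $\delta>0$ we construct a model with smooth coefficients such that, as $\delta\to0$,
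\begin{equation}\label{sharp}
(\lambda_2,\bar\lambda,\lambda_\infty)\to(p,q-\alpha,q),\qquad
\lambda_*\to\Phi(p,q-\alpha,q)=\frac{pq}{p+\alpha},\qquad\lambda'\to p .
\end{equation}
For small $\delta$ this gives $\lambda'<\lambda_*<\bar\lambda<\lambda_\infty$. In the model, mass grows at rate $p$ in a well until it is large enough to cross a barrier of cost $e^{-\alpha t_n}$. It then grows at rate $q$ for a time $t_n$.

{\it Construction.} Take $x_1$ large in terms of $\delta,\alpha,q$. Given $x_n$, put $t_n=x_n^2/\alpha$ and $z_n=x_ne^{t_n}$, and take $x_{n+1}$ sufficiently large in terms of $z_n$ and $\delta$. Let $\mathrm{d}\xi_t=b(\xi_t)\dd t+\mathrm{d}B_t$, where $B$ is a Brownian motion and $b$ is smooth with
$$
|b(x)|\le|x|,\qquad b(x)=x\mbox{ on }\bigcup_n[x_n+1,z_n],\qquad b(x)=-x\mbox{ off }\bigcup_n[x_n,z_n+1].
$$
Let $\chi$ be smooth, with $0\le\chi\le1$ and $|\chi'|\le2$, equal to $1$ on $\bigcup_n[x_n+2,z_n-1]$ and to $0$ off $\bigcup_n[x_n+1,z_n]$. Set $\beta=p+(q-p)\chi$, $p'=p+2\delta q$ and $\alpha'=(1-2\delta)\alpha$. Let $T_n$ be the hitting time of $x_n$.

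{\it Step 1: the linear rates.} Clearly $\lambda_\infty\le q$. The function $Q(x)=\int_0^xb$ is nonpositive on $(-\infty,0]$ and on each $[x_n-1,x_n]$. So $\xi$ is recurrent, its $L^2$-growth bound is $0$, and $\lambda_2\ge p$.

Put $u=\sqrt{t_n}$. Since $b(x)\ge-x$, comparison with the Ornstein--Uhlenbeck process gives $\Pi_0(\xi_u\ge x_n+3)\ge e^{-(\alpha+o(1))t_n}$. By Gronwall's lemma $|\xi_u|\le e^u\sup_{s\le u}|B_s|$, so $\Pi_0(\xi_u>e^{2u})$ is negligible in comparison. While the drift equals $x$,
$$
\xi_{u+s}=e^s\Big(\xi_u+\int_0^se^{-v}\dd B_{u+v}\Big).
$$
With a fixed positive probability the integral stays in $[-1,1]$ forever. In that case a path with $\xi_u\in[x_n+3,e^{2u}]$ stays in $\{\chi=1\}$ for a time $t_n-2u$. Thus $P_{t_n}1(0)\ge e^{(q-\alpha-o(1))t_n}$, and $\bar\lambda\ge q-\alpha$.

{\it Step 2: three estimates.} Let $V(x)=e^{(1-\delta)x^2}$. Where $b(x)=-x$ we have $LV=(1-\delta)(1-2\delta x^2)V$. Hence, for $n\ge2$, $LV$ is bounded above on $(-\infty,x_n]$ by a constant depending only on $z_{n-1}$ and $\delta$. We choose $x_n$ so that $e^{\delta x_n^2}$ exceeds this constant. It\^o's formula gives
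\begin{equation}\label{hit}
\Pi_0(T_n\le t)\le(1+t)e^{-\alpha't_n}.
\end{equation}
Next let $\sigma(x)=\int_0^x\chi(z)z^{-1}\dd z$. By the choice of $x_n$, $\sigma(x_n)=o(\sqrt{t_n})$. Also $\sigma(x_{n+1})\le\sigma(x_n)+t_n$, $b\sigma'=\chi$, and $|\sigma''|\le3/x_1\le2\delta$. With $Z_t=-\int_0^t\sigma'(\xi_s)\dd B_s$, It\^o's formula gives $\int_0^t\chi(\xi_s)\dd s\le\sigma(\xi_t)+Z_t+\delta t$. So for $K\ge0$,
\begin{equation}\label{pathbd}
e_\beta(t)\le e^{qK}e^{p't+(q-p)\sigma(\xi_t)}\qquad\mbox{whenever }Z_t\le\delta t+K .
\end{equation}
Since $|\sigma'|\le1/x_1$, the process $\exp(\delta x_1^2Z_t-\delta^2x_1^2t/2)$ is a supermartingale. We take $\delta^2x_1^2\ge2q$. For $\tau'=\inf\{t:Z_t\ge\delta t+K\}$ it follows that
\begin{equation}\label{noise}
\Pi_0[e^{q\tau'};\tau'<\infty]\le e^{-\delta x_1^2K},\qquad\Pi_0(Z_t>\delta t)\le e^{-qt}.
\end{equation}

{\it Step 3: removing early crossings.} Let $\vartheta=(1-\delta)\alpha'/p'$, $s_n=\vartheta t_n$, and
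$$
\tau=\tau'\wedge\inf\{T_n:\ n\ge n_0,\ T_n\le s_n\}.
$$
By \eqref{hit}--\eqref{noise},
$$
\Pi_0[e_\beta(\tau);\tau<\infty]\le e^{-\delta x_1^2K}+e^{qK}\sum_{n\ge n_0}e^{-\delta\alpha't_n+o(t_n)} .
$$
This is small if we take first $K$ and then $n_0$ large.

Let $s_n\le t<s_{n+1}$ with $n\ge n_0$, and put $v=(t-s_n)\wedge t_n$, so that $v\le t/(1+\vartheta)$. On $\{\tau>t\}$ we have $T_n>s_n$ and $T_{n+1}>t$. If $v=t_n$, apply \eqref{pathbd} at time $t$. Otherwise apply it at time $s_n$, and use $\beta\le q$ afterwards. In both cases $e_\beta(t)\le e^{p't+(q-p)v+o(t)}$. If also $T_n>t$, then $e_\beta(t)\le e^{p't+o(t)}$. By \eqref{hit} and $v\le t_n$,
$$
\Pi_0[e_\beta(t);\tau>t]\le e^{p't+o(t)}\big(1+e^{(q-p-\alpha')v}\big).
$$
So \eqref{cut} gives $\lambda_*\le p'+(q-p-\alpha')/(1+\vartheta)$, which tends to $pq/(p+\alpha)$ as $\delta\to0$.

{\it Step 4: conclusion.} By Step 1, $(\lambda_2,\bar\lambda,\lambda_\infty)$ lies in the compact set $\{p\le l\le m\le u\le q,\ m\ge q-\alpha\}$. On this set
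$$
\Phi(l,m,u)\ge\Phi(l,m,q)\ge\frac{lq}{l+\alpha}\ge\frac{pq}{p+\alpha},
$$
with equality throughout only at $(p,q-\alpha,q)$. Theorem \ref{th2} and Step 3 now give the first two limits in \eqref{sharp}. Finally, at $t=\sqrt{t_n}$, \eqref{hit}--\eqref{noise} with $K=0$ give $P_t1(0)\le e^{p't+o(t)}$. Since $\lambda_2\le\lambda'\le\liminf_tt^{-1}\log P_t1(0)$, we get $p\le\lambda'\le p'$.
\end{example}

\subsection{A non-radial super-Brownian motion}

\begin{example}\label{ex:balls}
Let $d=3$, $L=\frac12\Delta$ and $\beta=0$. Let $k$ be the indicator of the union of the balls with center $(8^n,0,0)$ and radius $2^n$, $n\ge1$. For fixed $x$, the $n$th ball contributes an amount of order $(2^n)^3/8^n=1$ to the integral in \eqref{meandiv}. So \eqref{meandiv} holds.

On the other hand, the $n$th ball is hit from $0$ with probability $4^{-n}$. By the Borel--Cantelli lemma and transience, $\int_0^\infty k(\xi_t)\dd t<\infty$ $\Pi_0$-a.s. Theorem \ref{th4} with $h=1$ shows that $\|X_t\|$ converges in $L^1$ to a limit of mean $1$. Thus (D) fails without symmetry.
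\end{example}

\section{Proofs of Theorem \ref{th1} and Theorem \ref{th2}}

\subsection{Preparation: a variational principle}

Fix a nonzero $\mu\in M(\R^d)$. Almost surely, $r$ is bounded on bounded time intervals.

\begin{lemma}\label{parts}
Let $(A_t)_{t\le n}$ be right-continuous and adapted, with $\Pi_\mu$-integrable total variation. Let $U$ be progressive, with $U_t=\Pi_\mu[A_n-A_t\mid\G_t]$. Let $\zeta\ge0$ be progressive, with $z_t:=1-\int_0^t\zeta_s\dd s\ge0$. Then for $t\le n$,
$$
z_tU_t=\Pi_\mu\Big[\int_{(t,n]}z_s\dd A_s+\int_t^n\zeta_sU_s\dd s\ \Big|\ \G_t\Big].
$$
\end{lemma}

\begin{proof}
By Fubini's theorem,
$$
z_t(A_n-A_t)=\int_{(t,n]}z_s\dd A_s+\int_t^n\zeta_s(A_n-A_s)\dd s .
$$
All terms are absolutely integrable, because $\int_0^n\zeta_s\dd s\le1$. Take conditional expectations, conditioning the last integrand on $\G_s$ first.
\end{proof}

\begin{lemma}\label{principle}
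Let $f_1,\dots,f_n\ge0$ be bounded Borel functions. Put $F_j=e_\beta(j)f_j(\xi_j)$ and $\Lambda=-\log\P_\mu\exp(-\sum_{j\le n}\langle f_j,X_j\rangle)$. Then every damping satisfies
\begin{equation}\label{dirichlet}
\Lambda\le\E(\phi)+\Pi_\mu\sum_{j\le n}y_j^2F_j .
\end{equation}
Equality holds for a damping $\phi^*=y^*U$, where $y_t^*=\exp(-\int_0^tr_sU_s\dd s)$ and $0\le U_t\le\Pi_\mu[\sum_{t<j\le n}F_j\mid\G_t]$. Moreover,
\begin{equation}\label{current}
\phi_t^*=\Pi_\mu\Big[\sum_{t<j\le n}y_j^*F_j\ \Big|\ \G_t\Big],\qquad\Lambda=\Pi_\mu\sum_{j\le n}y_j^*F_j .
\end{equation}
\end{lemma}

\begin{proof}
Set $u_t=0$ for $t\ge n$, and $u_t=V_{j-t}(f_j+u_j)$ for $j-1\le t<j\le n$. These functions are nonnegative and uniformly bounded. The Markov property of $X$ gives $\Lambda=\langle u_0,\mu\rangle$. From \eqref{loglap} and backward induction on $j$,
\begin{equation}\label{multi}
u_t+\int_t^nP_{s-t}(ku_s^2)\dd s=\sum_{t<j\le n}P_{j-t}f_j,\qquad0\le t\le n .
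\end{equation}
Put $U_t=e_\beta(t)u_t(\xi_t)$ and $A_t=\sum_{j\le t}F_j-\int_0^tr_sU_s^2\dd s$. Note that $r_sU_s^2=e_\beta(s)(ku_s^2)(\xi_s)$. By \eqref{multi} at $t=0$, $A$ has integrable variation. By \eqref{multi} and the Markov property of $\xi$, $U_t=\Pi_\mu[A_n-A_t\mid\G_t]$. This gives the stated bound on $U$. Also $\Lambda=\Pi_\mu U_0$.

Given a damping, apply Lemma \ref{parts} with $z=y^2$, $\zeta=2r\phi y$ and $t=0$:
$$
\Lambda=\Pi_\mu\sum_{j\le n}y_j^2F_j+\Pi_\mu\int_0^nr_s\big(2\phi_sy_sU_s-(y_sU_s)^2\big)\dd s .
$$
The last integrand is at most $r_s\phi_s^2$, with equality if $\phi=yU$. The process $\phi^*=y^*U$ satisfies $1-\int_0^tr_s\phi_s^*\dd s=y_t^*$ and vanishes after time $n$. This proves \eqref{dirichlet} and the case of equality.

Finally, apply Lemma \ref{parts} with $z=y^*$ and $\zeta=ry^*U$. The two integrals of $ry^*U^2$ cancel, which leaves the first identity in \eqref{current}. Taking $t=0$ gives the second.
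\end{proof}

\begin{proposition}\label{series}
Let $f_j\ge0$, $j\ge1$, be bounded Borel functions. Put $F_j=e_\beta(j)f_j(\xi_j)$ and $\Sigma=\sum_j\langle f_j,X_j\rangle$. Define
\begin{align*}
\mathsf C&=\inf\Big\{\E(\phi):\ \phi\mbox{ is a damping},\ \Pi_\mu\sum_jy_j^2F_j<\infty\Big\},\\
\mathsf R&=\sup_T\,\inf\big\{\E(N):\ \theta\mbox{ is a unit flow},\ \theta_j\le F_j\one_{\{j\ge T\}}\mbox{ for all }j\big\}.
\end{align*}
Then $-\log\P_\mu(\Sigma<\infty)=\mathsf C=1/\mathsf R$.
\end{proposition}

\begin{proof}
Let $w=-\log\P_\mu(\Sigma<\infty)$ and $\Lambda(c)=-\log\P_\mu e^{-c\Sigma}$. Then $\Lambda(c)\downarrow w$ as $c\downarrow0$. We prove four inequalities.

{\it Step 1: $w\le\mathsf C$.} Apply \eqref{dirichlet} to $cf_1,\dots,cf_n$ and let $n\to\infty$. This gives $\Lambda(c)\le\E(\phi)+c\,\Pi_\mu\sum_jy_j^2F_j$. Now let $c\downarrow0$.

{\it Step 2: $\mathsf C\le w$.} We may assume $w<\infty$, so that $\Lambda(c)<\infty$ for all $c>0$. Let $\mathcal H$ be the Hilbert space of progressive processes with squared norm $\E$, modulo null elements. Let $\mathcal K_n\subset\mathcal H$ be the set of dampings with
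$$
\E(\phi)+c\,\Pi_\mu\sum_{j\le n}y_j^2F_j\le\Lambda(c).
$$
These sets are convex, bounded and decreasing in $n$. They are nonempty by Lemma \ref{principle}.

They are also closed. If $\phi^i\to\phi$ in $\mathcal H$, then $\int_0^\infty r(\phi^i-\phi)^2\dd t\to0$ almost surely along a subsequence. Since $\int_0^tr_s\dd s<\infty$, the Cauchy--Schwarz inequality gives $y_t^i\to y_t$ for all $t$, and the defining conditions pass to the limit.

So the $\mathcal K_n$ are weakly compact and have a common element. This element is admissible for $\mathsf C$ and has energy at most $\Lambda(c)$. Let $c\downarrow0$.

{\it Step 3: $1/\mathsf R\le\mathsf C$.} We may assume that $\mathsf R$ and $\mathsf C$ are finite. Let $\phi$ be admissible for $\mathsf C$, and let $\theta$ be a unit flow with $\theta_j\le F_j\one_{\{j\ge T\}}$, both of finite energy. Apply Lemma \ref{parts} with $A_t=\sum_{j\le t}\theta_j$ and $z=y$, and then the Cauchy--Schwarz inequality:
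$$
1=\Pi_\mu\sum_jy_j\theta_j+\Pi_\mu\int_0^\infty r_t\phi_tN_t\dd t
\le\Big(\Pi_\mu\sum_{j\ge T}y_j^2F_j\Big)^{1/2}+\big(\E(\phi)\E(N)\big)^{1/2}.
$$
Take the infimum over $\theta$ and let $T\to\infty$. We get $1\le\E(\phi)\mathsf R$.

{\it Step 4: $w\le1/\mathsf R$.} Let $0<c<w$ and fix $T$. Put
$$
\Lambda_n=-\log\P_\mu\exp\Big(-c\sum_{T\le j\le n}\langle f_j,X_j\rangle\Big).
$$
The series $\Sigma$ diverges exactly when its tail does, so $\lim_n\Lambda_n\ge w$. Choose $n$ with $\Lambda_n\ge c$, and let $\phi^*$ be the optimal damping for the functions $cf_j\one_{\{j\ge T\}}$, $j\le n$. By \eqref{current},
$$
\theta_j=\frac c{\Lambda_n}\,y_j^*F_j\one_{\{T\le j\le n\}}
$$
is a unit flow with current $\phi^*/\Lambda_n$. It satisfies $\theta_j\le F_j\one_{\{j\ge T\}}$, and its energy is $\E(\phi^*)/\Lambda_n^2\le1/\Lambda_n\le1/c$. Hence $\mathsf R\le1/c$. Let $c\uparrow w$.
\end{proof}

\subsection{Proof of Theorem \ref{th1}}

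We first reduce to integer times, using the maximal inequality \cite[Lemma 3.3]{ERS}. It says that if a nonnegative right-continuous adapted process satisfies $\P[Y_t\mid\mathcal F_s]\ge cY_s$ for $s<t\le1$, then $\P(\sup_{t\le1}Y_t\ge x)\le(cx)^{-1}\P Y_1$. By \eqref{unit}, this applies to $\|X_t\|$ under any $\P_\nu$, and $\P_\nu\|X_1\|\le C\|\nu\|$. The Markov property at time $n$ then gives
$$
\P_\mu\Big(\sup_{n\le t\le n+1}\|X_t\|>n^2\|X_n\|\Big)\le Cn^{-2}.
$$
By the Borel--Cantelli lemma, $\rho=\limsup_nn^{-1}\log\|X_n\|$ almost surely. With $\Sigma_\gamma=\sum_{n\ge1}e^{-\gamma n}\|X_n\|$, it follows that up to null sets
\begin{equation}\label{incl}
\{\rho<\gamma\}\subset\{\Sigma_\gamma<\infty\}\subset\{\rho\le\gamma\}.
\end{equation}

(1) The second formula is Proposition \ref{series} with $f_j\equiv e^{-\lambda j}$. By \eqref{incl}, $\{\rho<\lambda\}$ is the increasing union of the events $\{\Sigma_\gamma<\infty\}$ as $\gamma\uparrow\lambda$. By the proposition, $-\log\P_\mu(\rho<\lambda)$ is therefore the infimum of $\E(\phi)$ over all dampings with $\sum_je^{-\gamma j}\Pi_\mu[e_\beta(j)y_j^2]<\infty$ for some $\gamma<\lambda$. This infimum is $C_\mu(\lambda)$.

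(2) By (1) and \eqref{incl}, both $\lambda_*(\mu)$ and $\inf\{\lambda:C_\mu(\lambda)=0\}$ equal the essential supremum of $\rho$. The two displayed assertions follow.

(3) For an initial measure $\nu$, the damping $\phi_t=\one_{\{t<1\}}/r_t$ has $y_1=0$ and energy at most $C\|\nu\|$. Apply \eqref{dirichlet} with $n=1$ and a constant $f_1$ tending to infinity. We get $\P_\nu(X_1=0)\ge e^{-C\|\nu\|}$. By L\'evy's zero-one law, almost surely either $X$ dies out or $\|X_n\|\to\infty$. Thus $\{\|X_t\|\to0\}=\{\Sigma_0<\infty\}$ up to a null set, and (1) applies. \qed

\subsection{Proof of Theorem \ref{th2}}

The upper bound comes from the damping $\phi=0$. For the lower bound, fix $\lambda<\Phi(\lambda_2,\bar\lambda,\lambda_\infty)$. Let $D$ be a large ball, with principal eigenvalue $\ell>0$ and eigenfunction $h_D$ as in Lemma \ref{facts}(3). Choose $D$, $\alpha<\bar\lambda$ and $\gamma>\lambda_\infty$ so that
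$$
\lambda<\frac{\ell\gamma}{\ell+\gamma-\alpha}.
$$
We have $\|P_v1\|_\infty\le Ce^{\gamma v}$ for all $v\ge0$. By Lemma \ref{facts}(2), $\inf_DP_t1\ge c\int_DP_{t-1}1\dd x$. So by Lemma \ref{facts}(1) there are infinitely many integers $t$ with $\inf_DP_t1\ge e^{\alpha t}$. For such a $t$, put
$$
s=\lceil(\gamma-\alpha)t/\ell\rceil,\qquad n=s+t .
$$

We build a flow that stays in $D$ until time $s$ and then follows the expected mass. Let $\nu\in M(\R^d)$ satisfy $\omega:=\langle h_D,\nu\rangle>0$. The constants $C$ below depend on neither $t$ nor $\nu$. The process
$$
M_v=\omega^{-1}e^{-\ell v}e_\beta(v)h_D(\xi_v)\one_{\{v<\tau_D\}}
$$
is a $\Pi_\nu$-martingale with $\Pi_\nu M_v=1$. Take the flow whose only nonzero term is
$$
\theta_n=M_s\,\frac{e_\beta(n)}{e_\beta(s)\,P_t1(\xi_s)} .
$$
By the Markov property it is a unit flow. For $v\le s$ its current is
$$
N_v=M_v\le C\omega^{-1}e_\beta(v)e^{-\ell v}.
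$$
For $s\le v<n$, since $\ell s+\alpha t\ge\gamma t$,
$$
N_v=M_s\,\frac{e_\beta(v)P_{n-v}1(\xi_v)}{e_\beta(s)P_t1(\xi_s)}
\le\frac C\omega\,e_\beta(v)e^{-\ell s-\alpha t+\gamma(n-v)}
\le\frac C\omega\,e_\beta(v)e^{-\gamma(v-s)} .
$$
Use these bounds on one factor of $N_v^2$, and $\Pi_\nu N_v\le1$ on the other:
$$
\E(N)\le\frac{C\|k\|_\infty}\omega\Big(\frac1\ell+\frac1\gamma\Big).
$$
In the same way, $\theta_n\le C\omega^{-1}e^{-\gamma t}e_\beta(n)$. Since $\gamma t/n\to\ell\gamma/(\ell+\gamma-\alpha)>\lambda$, we have $\theta_n\le e_{\beta-\lambda}(n)$ for large $t$. Hence $R_\nu(\lambda)\le C/\langle h_D,\nu\rangle$.

Taking $\nu=\mu$, with $D$ containing the support of $\mu$, proves \eqref{interp}. The two equivalences follow, because $\Phi(l,u,u)=u$, and $\Phi(l,m,u)>l$ when $m>l$.

For the last assertion, Theorem \ref{th1} and \eqref{incl} give $\P_\nu(\rho<\lambda)\le e^{-\langle h_D,\nu\rangle/C}$ for all $\nu$. The event $\{\rho<\lambda\}$ is invariant under time shifts. So, with $(\mathcal F_t)$ the filtration of $X$,
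$$
\P_\mu(\rho<\lambda\mid\mathcal F_t)\le e^{-\langle h_D,X_t\rangle/C}.
$$
On $\{\rho<\lambda\}$ the left side tends to $1$ almost surely along rational $t$, and so $\langle h_D,X_t\rangle\to0$ along rational $t$. Given a bounded set $B$, we may take $D\supset\overline B$ and a continuous $f$ with $\one_B\le f\le Ch_D$. Right continuity of $\langle f,X_t\rangle$ gives $X_t(B)\to0$. Now let $B\uparrow\R^d$ and $\lambda\uparrow\Phi(\lambda_2,\bar\lambda,\lambda_\infty)$ along sequences. \qed

\section{Proofs of Theorems \ref{th3}, \ref{th4} and \ref{th5}}

We begin with Theorem \ref{th4}, on which the other two depend.

\subsection{Proof of Theorem \ref{th4}}

Put $M_t=e_{\beta-\lambda}(t)h(\xi_t)$ and $I_t=\int_0^tr_sM_s\dd s$. Then $I_t<\infty$ and $I_t\uparrow I$. Fix $c,\epsilon,K>0$. We apply Lemma \ref{principle} with $f_n=(ce^{-\lambda n}h)\wedge K$ and $f_j=0$ for $j<n$.

The process $\phi=\epsilon Me^{-\epsilon I_\cdot}$ is a damping with $y_t=e^{-\epsilon I_t}$, and
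$$
\E(\phi)=\epsilon^2\,\Pi_\mu^h\int_0^\infty e^{-2\epsilon I_t}\dd I_t\le\frac\epsilon2\langle h,\mu\rangle .
$$
By \eqref{dirichlet}, this gives an upper bound on $\Lambda$. For a lower bound, note that $U_t\le cM_t$. So $y_n^*\ge e^{-cI_n}$, and \eqref{current} gives $\Lambda\ge\Pi_\mu[F_ne^{-cI_n}]$. Letting $K\to\infty$, we obtain
$$
c\,\Pi_\mu^he^{-cI_n}\le-\log\P_\mu e^{-cW_n}\le\frac\epsilon2\langle h,\mu\rangle+c\,\Pi_\mu^he^{-2\epsilon I_n}.
$$
Let $n\to\infty$ and then $\epsilon\downarrow0$:
$$
\Pi_\mu^he^{-cI}\le-\frac1c\log\P_\mu e^{-cW}\le\Pi_\mu^h(I<\infty).
$$
As $c\downarrow0$, the left side tends to $\Pi_\mu^h(I<\infty)$ and the middle term to $\P_\mu W$. This proves the formula. The two criteria follow, since $L^1$-convergence is equivalent to $\P_\mu W=\langle h,\mu\rangle$. \qed

\subsection{Proof of Theorem \ref{th3}}

Write $S_t=e^{-\lambda_\infty t}P_t$. We first show that $\|G_\lambda\|_\infty\to\infty$ as $\lambda\downarrow\lambda_\infty$. Otherwise $G:=G_{\lambda_\infty}$ is bounded, by monotone convergence. By \eqref{unit}, $G\ge\int_0^1S_t1\dd t\ge c$, and so
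$$
S_1G=G-\int_0^1S_t1\dd t\le(1-c/\|G\|_\infty)\,G .
$$
Then $\|S_n1\|_\infty\le c^{-1}\|S_nG\|_\infty$ decays exponentially, which contradicts the definition of $\lambda_\infty$.

If \eqref{ratio} holds at $x_0$, then for some $T$ and all $\lambda>\lambda_\infty$,
$$
G_\lambda(x_0)\ge c\int_T^\infty e^{-\lambda t}\|P_t1\|_\infty\dd t\ge c\,(\|G_\lambda\|_\infty-C).
$$
So \eqref{ratio} implies \eqref{abel}.

Assume \eqref{abel}. Choose $\gamma_i\downarrow\lambda_\infty$ such that $h_i=G_{\gamma_i}/\|G_{\gamma_i}\|_\infty$ satisfies $\inf_ih_i(x_0)>0$ and converges weak-$*$ in $L^\infty(\mathrm{d}x)$. For each $t$,
$$
h_i-e^{-\gamma_it}P_th_i=\|G_{\gamma_i}\|_\infty^{-1}\int_0^te^{-\gamma_is}P_s1\dd s\longrightarrow0
$$
uniformly. Each measure $P_1(x,\cdot)$ is finite and absolutely continuous. So $P_1h_i$, and hence $h_i$, converges at every point. The limit $h$ satisfies $0\le h\le1$ and $h(x_0)>0$, and $S_th=h$ by bounded convergence. By Lemma \ref{facts}(2), $h>0$ everywhere.

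If $k$ is bounded and $\lambda_\infty>0$, the variable $I$ of Theorem \ref{th4} is bounded. So $\P_\mu W=\langle h,\mu\rangle>0$. Since $h\le1$ and $\|X_t\|$ is right-continuous, $\liminf e^{-\lambda_\infty t}\|X_t\|\ge W$. Together with $\rho\le\lambda_\infty$, this proves the theorem. \qed

\subsection{Proof of Theorem \ref{th5} and Corollary \ref{cor}}

Now write $S_t=e^{-\lambda t}P_t$. Under \eqref{supgauge} one may take $\psi(x)=\Pi_x\sup_{s\ge0}e_{\beta-\lambda}(s)$, because $S_t\psi(x)=\Pi_x\sup_{s\ge t}e_{\beta-\lambda}(s)\le\psi(x)$.

In general $S_t\psi$ decreases to a bounded function $h\ge0$, and $S_th=h$ by dominated convergence. The nonnegative supermartingale $e^{-\lambda t}\langle\psi,X_t\rangle$ has a finite limit $W$ along rational times. Since $1\le\psi\le\|\psi\|_\infty$ and $\|X_t\|$ is right-continuous, \eqref{twosided} holds. Moreover,
$$
\P_\mu\big[e^{-\lambda t}\langle\psi-h,X_t\rangle\big]=\langle S_t\psi-h,\mu\rangle\to0,
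$$
so $W$ is also the limit of $e^{-\lambda t}\langle h,X_t\rangle$.

If $h\equiv0$, then $W=0$ and $\Gamma_t\le S_t\psi\to0$, so (a) holds.

Otherwise $h>0$ everywhere, by Lemma \ref{facts}(2), and $h$ is continuous, by Lemma \ref{facts}(4). Under $\Pi_x^h$ the process $(\psi/h)(\xi_t)$ is a nonnegative supermartingale, so it is almost surely bounded along rational times. As $\psi\ge1$ and $t\mapsto h(\xi_t)$ is continuous, $\inf_th(\xi_t)>0$ $\Pi_x^h$-a.s. Put $J_t=\int_0^te^{-\lambda s}k(\xi_s)\dd s$. Since $h$ is also bounded, $\{I<\infty\}=\{J_\infty<\infty\}$ $\Pi_x^h$-a.s. Theorem \ref{th4} now gives
$$
\P_\mu W=\langle h_0,\mu\rangle,\qquad h_0(x):=\Pi_x^h(J_\infty<\infty).
$$
The event $\{J_\infty<\infty\}$ is shift invariant, so $S_th_0=h_0$ by the Markov property. Hence $h_0$ is either identically zero or everywhere positive.

It remains to relate $h_0$ to $\Gamma$. We have
$$
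\Gamma_t(x)\le\Pi_x\big[e_{\beta-\lambda}(t)\psi(\xi_t)e^{-J_t}\big]\le\|\psi\|_\infty\Gamma_t(x).
$$
The middle term differs from $\Pi_x^he^{-J_t}$ by at most $S_t\psi(x)-h(x)$. So it converges to $\Pi_x^he^{-J_\infty}$, which is positive exactly when $h_0(x)>0$. Thus (a) holds if $h_0\equiv0$, and (b) holds if $h_0>0$. This proves the theorem.

Under the hypotheses of the corollary, $\int_0^\infty|\beta(\xi_t)|\dd t<\infty$ almost surely, and \eqref{supgauge} holds with $\lambda=0$. The latter is a consequence of the gauge theorem \cite{Ch}; both facts are recalled in \cite{ERS} after Definition 1.6. By dominated convergence,
$$
\Gamma_t(x)\to\Pi_x\Big[e_\beta(\infty)\exp\Big(-\int_0^\infty k(\xi_t)\dd t\Big)\Big].
$$
Since $e_\beta(\infty)>0$, the limit vanishes if and only if $\int_0^\infty k(\xi_t)\dd t=\infty$ $\Pi_x$-a.s. \qed

\section{Appendix: Facts on Feynman--Kac semigroups}

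By Khasminskii's lemma (see \cite[Chapter 3]{CZ}), for $q$ in the Kato class, $\sup_x\Pi_xe_{|q|}(t)$ is finite for all $t$ and tends to $1$ as $t\downarrow0$. Together with Jensen's inequality this gives
\begin{equation}\label{unit}
c\le P_t1(x)\le C,\qquad x\in\R^d,\ 0\le t\le1 .
\end{equation}
For a ball $D=B(0,n)$, let $\tau_D$ be the exit time from $D$, and put $P_t^Df(x)=\Pi_x[e_\beta(t)f(\xi_t);t<\tau_D]$. We use three results from Appendix B of \cite{ERS}.
\begin{description}
\item{(i)} For each $\lambda$, $G_\lambda$ is either identically infinite or locally bounded (Lemma 6.8 there).
\item{(ii)} The transition density $p_t^D$ of $\xi$ killed outside $D$ is bounded for $1/2\le t\le1$, and $p_1^D$ is bounded away from zero on compact subsets of $D\times D$ (Proposition 6.4).
\item{(iii)} The $L^2$-growth bound of $(P_t^D)$ increases to $\lambda_2$ as $D\uparrow\R^d$ (proof of Proposition 6.6).
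\end{description}

\begin{lemma}\label{facts}
(1) The value of $\bar\lambda$ is the same for all nonzero $\mu\in M_c(\R^d)$, and the upper limit defining it may be taken along the integers.

(2) For every compact $K\subset D$ there is $c>0$ such that $P_1f\ge P_1^Df\ge c\int_Kf\dd x$ on $K$, for all Borel $f\ge0$. A function $h\ge0$ with $P_1h=e^\lambda h$ is either identically zero or everywhere positive.

(3) Let $\ell$ be the $L^2$-growth bound of $(P_t^D)$. There is a bounded $h_D\ge0$, zero off $D$ and bounded away from zero on compact subsets of $D$, with $P_t^Dh_D=e^{\ell t}h_D$ for all $t$. Consequently $\lambda_2\le\lambda'\le\liminf_tt^{-1}\log P_t1(x)\le\bar\lambda\le\lambda_\infty$.

(4) A bounded Borel function $h$ with $P_th=e^{\lambda t}h$ for all $t$ is continuous.
\end{lemma}

\begin{proof}
(1) By \eqref{unit}, $\langle P_t1,\mu\rangle$ is comparable to $\langle P_n1,\mu\rangle$ for $n\le t\le n+1$. So integer times suffice, and $\bar\lambda=\inf\{\lambda:\langle G_\lambda,\mu\rangle<\infty\}$. Now use (i).

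(2) The kernel of $P_1^D$ is $p_1^D(x,y)\,\Pi^{x,y}e_\beta(1)$, where $\Pi^{x,y}$ is the bridge of the killed diffusion. We have
$$
p_1^D(x,y)\,\Pi^{x,y}\int_0^1|\beta(\xi_s)|\dd s=\int_0^1\!\!\int_Dp_s^D(x,z)|\beta(z)|p_{1-s}^D(z,y)\dd z\dd s\le C .
$$
Indeed, for $s\le1/2$ we bound $p_{1-s}^D$ by (ii) and use the Kato condition. The range $s\ge1/2$ is handled in the same way, by symmetry. Jensen's inequality and (ii) show that the kernel is bounded below on $K\times K$. If $h=0$ almost everywhere, then $h=e^{-\lambda}P_1h\equiv0$. Otherwise the inequality just proved, with $K$ and $D$ large, gives $h>0$ everywhere.

(3) By the Cauchy--Schwarz inequality and (ii), $|P_1^Df(x)|^2\le C\,\Pi_xe_{2\beta}(1)\,\|f\|_{L^2(D)}^2$. So $P_1^D$ maps $L^2(D)$ into the bounded functions and is a Hilbert--Schmidt operator. It is symmetric and preserves positivity. Hence its norm $e^\ell$ is an eigenvalue with a nonnegative eigenfunction $h_D$. We take the version with $h_D=e^{-\ell}P_1^Dh_D$ everywhere. It is bounded, and (2) gives the lower bound. By the spectral theorem $P_t^Dh_D=e^{\ell t}h_D$ almost everywhere, and by absolute continuity this holds everywhere.

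Since $P_th_D\ge e^{\ell t}h_D$, (iii) gives $\lambda_2\le\lambda'$. If $u\ge0$ is bounded and nontrivial with $P_tu\ge e^{\lambda t}u$, then $\|u\|_\infty P_{t+1}1\ge e^{\lambda t}P_1u$, and $P_1u>0$ everywhere by (2). This gives the next inequality. The last two follow from the definitions.

(4) We have $|h(x)-\Pi_xh(\xi_t)|\le\|h\|_\infty\big(\Pi_xe_{|\beta-\lambda|}(t)-1\big)$, which tends to $0$ uniformly as $t\downarrow0$. The functions $x\mapsto\Pi_xh(\xi_t)$ are continuous by the strong Feller property.
\end{proof}

\end{document}
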